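\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cn}{\mathfrak c}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Indecomposable Continuum without Weak Cut Points}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct an indecomposable Hausdorff continuum in which every point is a strong non-cut point. It stays continuumwise connected after the removal of any set of smaller cardinality than itself. The example is one-dimensional, and can be chosen either separable or of any uncountable weight. A second construction shows that every Tychonoff space is the set of strong non-cut points of some indecomposable continuum with one composant, and is the set of weak cut points of another.
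\end{abstract}

\section{Introduction}

An indecomposable metric continuum has uncountably many composants \cite{Maz}, and no proper subcontinuum meets two of them. So deleting any point destroys continuumwise connectedness. In other words all points are \emph{weak cut points} and none is a \emph{strong non-cut point}. This argument breaks down for indecomposable continua with a single composant, known as \emph{Bellamy continua}. Bellamy \cite{Bel} built the first of these, and Smith \cite{Smith} showed that every continuum is a retract of one.

Having one composant does not guarantee a strong non-cut point. Under Near Coherence of Filters the Stone--\v Cech remainder of the half-line is a Bellamy continuum with none \cite{A3}. Anderson \cite{A1} produced a Bellamy continuum with exactly one. To our knowledge no example with two has been given.

Here we show that an indecomposable continuum need not have any weak cut points. In Theorem \ref{main} any two points of the indecomposable continuum $X$ are joined by $|X|$ many subcontinua that are disjoint apart from those two points. We can take $X$ one-dimensional, of weight $\omega_1$ and of cardinality $2^{\omega_1}$, and none of these three values can be lowered. We can instead make $X$ retract onto any given continuum, with $X$ separable if that continuum is. This answers the question from \cite{A2} of whether every separable continuum is a retract of a separable Bellamy continuum.

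Theorem \ref{prescribed} covers the range between the two extremes. Any subset of any continuum is the exact set of strong non-cut points of a larger Bellamy continuum, and is the exact set of weak cut points of another. In particular either kind of point can occur in any finite or infinite number. Both theorems are proved in ZFC.

Theorem \ref{main} also strengthens a result of Grace \cite{Grace}, who answered a question of Wallace with a totally nonaposyndetic continuum that has no weak cut point. Every indecomposable continuum is totally nonaposyndetic. Moreover a continuum without weak cut points is antisymmetric in the sense of Bankston \cite{Ban}, so antisymmetry does not imply decomposability.

The examples of \cite{Bel,A1} come from $\omega_1$-sequences of metric continua, followed by a gluing of two composants. We keep Bellamy's use of retractions as bonding maps, but work with $\omega$-sequences of non-metric continua and need no final gluing. Repeatedly joining copies of a space along small sets is a familiar way to force indecomposability; compare \cite{FM}. Our first base space is a non-metric version of the spaces of Laakso \cite{Laa}. The additional idea is to add uncountably many copies at each stage while allowing each point to use only a few of them. Any two points then leave uncountably many coordinates unused, and those coordinates provide the disjoint routes between them.

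\section{Terminology and Notation}

A \emph{continuum} is a nonempty compact connected Hausdorff space. We allow it to be a single point. A \emph{semicontinuum} is a space in which any two points lie in a common subcontinuum. We abbreviate $X-\{p\}$ to $X-p$, and write $I=[0,1]$, $\NN=\{1,2,\ldots\}$ and $\cn=|\RR|$. Dimension means covering dimension. General references are \cite{Eng,Kur}.

The point $p$ of a continuum $X$ \emph{weakly cuts} $x$ from $y$ if $x,y\in X-p$ and every subcontinuum containing $x$ and $y$ contains $p$. If this happens for some $x,y$ then $p$ is a \emph{weak cut point}. Otherwise $X-p$ is a semicontinuum and $p$ is a \emph{strong non-cut point}.

A product $Y\times Y'$ of nondegenerate continua has no weak cut point. Indeed the complement of $(p,p')$ is covered by the slices $\{y\}\times Y'$ with $y\ne p$ and the slices $Y\times\{y'\}$ with $y'\neq p'$, and each slice of the first kind meets each slice of the second.

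A nondegenerate continuum is \emph{indecomposable} if two proper subcontinua never cover it. This holds exactly when all proper subcontinua have empty interior. The \emph{composant} of $x$ consists of the points that share a proper subcontinuum with $x$. Thus a \emph{Bellamy continuum} is an indecomposable continuum in which any two points lie in a proper subcontinuum.

We use \emph{boundary bumping} in this form: if $O$ is a nonempty proper open subset of a continuum $K$, then the closure of each component of $O$ meets $K-O$. See \cite[\S47, III]{Kur}.

A \emph{tower} is a sequence of compact Hausdorff spaces $X_0,X_1,\ldots$ together with disjoint index sets $\Omega_0,\Omega_1,\ldots$ such that
\[
X_n\times\{0\}\ \subset\ X_{n+1}\ \subset\ X_n\times I^{\Omega_n}.
\]
The point $(x,w)\in X_{n+1}$ is said to lie \emph{over} $x$. The \emph{limit} of the tower is its inverse limit $X\subset X_0\times\prod_n I^{\Omega_n}$ under the projections. We write $x(\alpha)$ for the $\alpha$-coordinate of a point $x$. Padding with zeros identifies $X_n$ with a subspace of $X_{n+1}$ and of $X$. The projection $\pi_n:X\to X_n$ is then a retraction.

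The sets $\pi_n^{-1}(U)$ with $U\subset X_n$ open form a base for $X$. So a closed set $K\subset X$ contains $x$ as soon as $\pi_n(x)\in\pi_n(K)$ for all $n$. If every $X_n$ is a continuum then so is $X$.

\section{The Successor Stage}\label{succ}

In this section we build the tower for Theorem \ref{main}, along with a large family of subtowers. The next section studies their limits. Fix a continuum $M$, an uncountable cardinal $\kappa$ no smaller than the weight of $M$, and a set $T$ of cardinality $\kappa$. Regard $M$ as a subspace of $I^\kappa$.

\begin{definition}
A \emph{palette} on $T$ is a sequence $\cC_0,\cC_1,\ldots$ of families of subsets of $T$, called \emph{colours}, with two properties.
\begin{enumerate}[label=(P\arabic*)]
\item For each $n$, every finite subset of $T$ is contained in a member of $\cC_n$.
\item For any choice of $C_n,C_n'\in\cC_n$, the set $T-\bigcup_n(C_n\cup C_n')$ has cardinality $\kappa$.
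\end{enumerate}
\end{definition}

Since $\kappa$ is uncountable, we get a palette by letting each $\cC_n$ consist of all finite subsets of $T$. This choice is enough for everything except separability.

For separability we use the \emph{interval palette} on $T=\RR$. Here $\cC_n$ is the countable family of those finite unions of open intervals with rational endpoints that have measure less than $2^{-n}$. Property (P1) is clear. The set in (P2) is Borel of infinite measure, so has cardinality $\cn$.

Fix a palette. Each $X_n$ will be a compact subset of a cube $I^{\Lambda_n}$ with $|\Lambda_n|=\kappa$. Each coordinate $\lambda\in\Lambda_n$ will carry a finite set $r(\lambda)\subset T$ called its \emph{trace}.

We begin with $X_0$. For $k\in\NN$ let $W_k$ be the set of odd multiples of $2^{-k}$ in $I$, and let $g_k(t)$ be the distance from $t\in I$ to $W_k$. The sets $W_k$ are pairwise disjoint and $g_k\le 2^{-k}$. Put $D=\{0,1\}^T$. For $t\in I$ and $z=(z_1,z_2,\ldots)\in D^\NN$ define
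\[
\pt{t,z}=\Big(t,\ \big(g_k(t)\,z_k(i)\big)_{(k,i)\in\NN\times T}\Big)\ \in\ I\times I^{\NN\times T}.
\]
This point depends continuously on $(t,z)$, so the set $B$ of all such points is compact. From the definition,
\begin{equation}\label{glue}
\pt{t,z}=\pt{t',z'}\iff t=t'\text{ and }z_k=z_k'\text{ for every $k$ with }t\notin W_k. \tag{$\dagger$}
\end{equation}
Let $X_0=M\times B$. Give the coordinate $(k,i)$ the trace $\{i\}$. Give the $t$-coordinate and the coordinates of $M$ empty trace.

Now suppose $X_n\subset I^{\Lambda_n}$ and its traces are defined. A \emph{box} is a subset of $I^{\Lambda_n}$ obtained by confining finitely many coordinates to relatively open subintervals of $I$ with rational endpoints. List the boxes that meet $X_n$ as $\{U_\alpha:\alpha\in\Omega_n\}$, where $\Omega_n$ is disjoint from $\Lambda_n$ and $|\Omega_n|\le\kappa$. Put $\Lambda_{n+1}=\Lambda_n\cup\Omega_n$. For $\alpha\in\Omega_n$ let $F_\alpha\subset\Lambda_n$ be the finite set of confined coordinates, and specify the following.
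\begin{enumerate}[label=(\roman*)]
\item The trace $r(\alpha)=\bigcup\{r(\lambda):\lambda\in F_\alpha\}$.
\item A colour $C(\alpha)\in\cC_n$ that contains $r(\alpha)$.
\item A continuous $f_\alpha:I^{\Lambda_n}\to I$ that depends only on the coordinates in $F_\alpha$, equals $1$ outside $U_\alpha$, and vanishes at some point of $X_n$.
\end{enumerate}

Let $\cS_n$ be the family of sets $S\subset\Omega_n$ whose elements all have the same colour. It is closed when viewed as a subspace of $\{0,1\}^{\Omega_n}$, and it includes the empty set and all singletons. For $x\in X_n$ and $S\in\cS_n$ extend $x$ to a point $x*S\in I^{\Lambda_{n+1}}$ by
\[
(x*S)(\alpha)=\begin{cases}f_\alpha(x)&\text{for }\alpha\in S,\\ 0&\text{for }\alpha\in\Omega_n-S.\end{cases}
\]
Define $X_{n+1}=\{x*S: x\in X_n,\ S\in\cS_n\}$. The map $(x,S)\mapsto x*S$ is continuous, so $X_{n+1}$ is compact. Taking $S=\varnothing$ shows it contains $X_n\times\{0\}$. This completes the definition of the tower.

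Next we define the subtowers. Let $A\subset T$ and $d\in\{0,1\}^{T-A}$. Call $z\in D^\NN$ \emph{admissible} if every $z_k$ restricts to $d$ on $T-A$. Call $S\in\cS_n$ \emph{admissible} if $r(\alpha)\subset A$ for every $\alpha\in S$. Put
\begin{align*}
Y_0(A,d)&=M\times\{\pt{t,z}:t\in I,\ z\text{ admissible}\},\\
Y_{n+1}(A,d)&=\{x*S:x\in Y_n(A,d),\ S\in\cS_n\text{ admissible}\}.
\end{align*}
Both kinds of admissibility are closed conditions. Hence the sets $Y_n(A,d)\subset X_n$ are compact and form a tower. For $A=T$ we recover the tower $(X_n)$.

\begin{claim}\label{shadow}
For each $x\in X_n$ there is $x'\in Y_n(A,d)$ that agrees with $x$ on all coordinates whose trace is contained in $A$.
\end{claim}

\begin{proof}
For $n=0$ write $x=(m,\pt{t,z})$ and overwrite each $z_k$ on $T-A$ with $d$. Only coordinates $(k,i)$ with $i\notin A$ are affected.

Suppose the claim holds for $n$ and consider $x*S\in X_{n+1}$. Choose $x'$ for $x$ and let $S'=\{\alpha\in S:r(\alpha)\subset A\}$. If $\alpha\in\Omega_n$ has $r(\alpha)\subset A$, then $x$ and $x'$ agree on $F_\alpha$ by (i), and so $f_\alpha(x)=f_\alpha(x')$. Therefore $x'*S'$ is as required.
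\end{proof}

\begin{claim}\label{conn}
Each $Y_n(A,d)$ is a continuum. In particular so is each $X_n$.
\end{claim}

\begin{proof}
For $z\in D^\NN$ let $I_z$ be the arc $\{\pt{t,z}:t\in I\}$. If $z$ and $z'$ differ only in the $k$th term, then by \eqref{glue} the arcs $I_z$ and $I_{z'}$ meet at each $t\in W_k$. Fix an admissible $z$, and let $z'$ range over the admissible sequences that differ from $z$ in finitely many terms. Changing one term at a time shows the union of these arcs $I_{z'}$ is connected. It is dense in the second factor of $Y_0(A,d)$. Hence $Y_0(A,d)$ is connected.

Now suppose $Y=Y_n(A,d)$ is connected. Then $Y*S=\{x*S:x\in Y\}$ is connected for each admissible $S$. Let $\alpha\in S$. The function $f_\alpha$ has a zero in $X_n$ and depends only on coordinates with trace inside $A$. By Claim \ref{shadow} it has a zero $x\in Y$. Since $x*S=x*(S-\alpha)$, the sets $Y*S$ and $Y*(S-\alpha)$ meet.

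It follows that the union of the sets $Y*S$ over all finite admissible $S$ is connected. Every admissible set is the limit of its finite subsets, and these are admissible. So the union is dense in $Y_{n+1}(A,d)$.
\end{proof}

\section{The Limit Stage}\label{limit}

We start with a test for indecomposability that applies to both of our constructions.

\begin{lemma}\label{test}
Let $(X_n)$ be a tower of nondegenerate continua. Suppose that for each $n$ and all nonempty open $U,V\subset X_n$ there is $\alpha\in\Omega_n$ such that
\begin{enumerate}[label=(\alph*)]
\item some $x\in X_{n+1}$ with $x(\alpha)=1$ lies over a point of $V$;
\item every $x\in X_{n+1}$ with $x(\alpha)=1/2$ lies over a point of $U$.
\end{enumerate}
Then the limit is indecomposable.
\end{lemma}

\begin{proof}
Suppose $K$ is a proper subcontinuum of the limit with nonempty interior. For some $n$ there are nonempty open $U,V\subset X_n$ with $\pi_n^{-1}(U)\cap K=\varnothing$ and $\pi_n^{-1}(V)\subset K$. Choose $\alpha$ as in the statement. On $K$ the $\alpha$-coordinate takes the value $0$ because $V\subset K$, takes the value $1$ by (a), and omits the value $1/2$ by (b). This is impossible for connected $K$.
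\end{proof}

Let $X$ and $Y(A,d)$ be the limits of the towers $(X_n)$ and $(Y_n(A,d))$ from Section \ref{succ}. By Claim \ref{conn} the space $X$ is a continuum and each $Y(A,d)$ is a subcontinuum.

For $u\in X_0$ and $\sigma=(S_0,S_1,\ldots)\in\prod_n\cS_n$ let $u*\sigma$ be the point of $X$ whose projections are $u$, $\ u*S_0$, $\ (u*S_0)*S_1$ and so on. The map $(u,\sigma)\mapsto u*\sigma$ is a continuous surjection onto $X$.

\begin{claim}\label{indec}
$X$ is indecomposable.
\end{claim}

\begin{proof}
Let $U,V\subset X_n$ be nonempty and open, and pick $v\in V$. As $X_n$ has no isolated points, some $\alpha\in\Omega_n$ has $U_\alpha\cap X_n\subset U-v$. Then $f_\alpha(v)=1$, so the point $v*\{\alpha\}$ satisfies (a) of Lemma \ref{test}. Condition (b) holds because $f_\alpha$ takes the value $1/2$ only inside $U_\alpha$.
\end{proof}

Given $A\subset T$, say that $x\in X$ has \emph{type} $d\in\{0,1\}^{T-A}$ if $\pi_0(x)=(m,\pt{t,z})$ where all but finitely many $z_k$ restrict to $d$. The number $t$ belongs to at most one $W_k$. So by \eqref{glue} the point $x$ determines all terms of $z$ with at most one exception. Hence \emph{no point has two different types}. All points of $Y(A,d)$ have type $d$.

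\begin{claim}\label{exit}
Let $x=u*\sigma$, where $\sigma=(S_n)$ and $r(\alpha)\subset A$ for all $\alpha\in\bigcup_nS_n$. For each $d\in\{0,1\}^{T-A}$ there is a subcontinuum $P(x,d)\subset X$ that contains $x$, meets $Y(A,d)$, and has all its points other than $x$ of type $d$.
\end{claim}

\begin{proof}
Write $u=(m,\pt{t,z})$. Let $z_k'\in D$ agree with $z_k$ on $A$ and with $d$ on $T-A$. For $k\ge0$ put
\[
z^k=(z_1,\ldots,z_k,z'_{k+1},z'_{k+2},\ldots).
\]
Then $z^0$ is admissible and $z^k\to z$. Choose $w_k\in W_k$ with $|w_k-t|\le2^{-k}$. For $k\in\NN$ let $J_k$ be the arc of points $\pt{s,z^k}$ with $s$ in the closed interval between $w_k$ and $w_{k+1}$.

By \eqref{glue} we have $\pt{w_k,z^{k-1}}=\pt{w_k,z^k}$ for each $k\in\NN$. Thus $J_1$ contains $\pt{w_1,z^0}$ and each $J_k$ meets $J_{k+1}$. By continuity each neighbourhood of $\pt{t,z}$ contains all but finitely many $J_k$. Hence $J=\{\pt{t,z}\}\cup\bigcup_kJ_k$ is a continuum.

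Let $P(x,d)=\{(m,b)*\sigma:b\in J\}$. This continuum contains $x$. Its other points come from the arcs $J_k$, and so have type $d$. Every $S_n$ is admissible, so its point $(m,\pt{w_1,z^0})*\sigma$ lies in $Y(A,d)$.
\end{proof}

\begin{claim}\label{routes}
For distinct $x,y\in X$ there are $2^\kappa$ subcontinua of $X$, any two of which have intersection $\{x,y\}$.
\end{claim}

\begin{proof}
Write $x=u*(S_n)$ and $y=u'*(S_n')$. For each $n$ choose $C_n,C_n'\in\cC_n$ such that all elements of $S_n$ have colour $C_n$ and all elements of $S_n'$ have colour $C_n'$. Let $A=\bigcup_n(C_n\cup C_n')$. By (ii) we can apply Claim \ref{exit} to both points. So for each $d\in\{0,1\}^{T-A}$ the set
\[
K_d=P(x,d)\cup Y(A,d)\cup P(y,d)
\]
is a continuum containing $x$ and $y$. Its remaining points have type $d$. Therefore $K_d\cap K_{d'}=\{x,y\}$ whenever $d\ne d'$. By (P2) there are $2^\kappa$ choices of $d$.
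\end{proof}

It remains to measure the size of $X$.

\begin{claim}\label{size}
$X$ has weight $\kappa$ and cardinality $2^\kappa$. If $M$ is separable and we use the interval palette, then $X$ is separable.
\end{claim}

\begin{proof}
The space $X$ lies in a cube of weight $\kappa$. By \eqref{glue} the map $z\mapsto\pt{0,z}$ embeds $D^\NN\cong\{0,1\}^\kappa$ in $B$, and $B$ embeds in $X$. This gives the first statement.

For the interval palette $\kappa=\cn$ and there are only countably many colours. So each $\cS_n$ is a countable union of Cantor cubes with at most $\cn$ factors. The Hewitt--Marczewski--Pondiczery theorem \cite{Eng} says a product of at most $\cn$ separable spaces is separable. Hence $D^\NN$ and each $\cS_n$ are separable. The same then holds for $M\times I\times D^\NN\times\prod_n\cS_n$ and for its continuous image $X$.
\end{proof}

\begin{claim}\label{dim}
If $M$ is a single point then $X$ is one-dimensional.
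\end{claim}

\begin{proof}
Write $t(x)$ for the $t$-coordinate of $x$. We first find, for each coordinate $\lambda$, a finite set $\cH_\lambda$ of continuous maps $I\to I$ such that every $x\in X$ has $x(\lambda)=h(t(x))$ for some $h\in\cH_\lambda$. For a coordinate of $M$ take a constant map, for the $t$-coordinate take the identity, and for $(k,i)$ take $0$ and $g_k$. For $\alpha\in\Omega_n$ take $0$ and the finitely many maps $t\mapsto f_\alpha\big((h_\lambda(t))_{\lambda\in F_\alpha}\big)$ with each $h_\lambda\in\cH_\lambda$.

Now project $X$ to any finite set of coordinates that includes the $t$-coordinate. The image is a compact subset of a finite union of arcs, so has dimension at most $1$. As $X$ is the inverse limit of these images, $\dim X\le1$. Equality holds since $X$ is a nondegenerate continuum.
\end{proof}

The claims combine to give our first theorem.

\begin{theorem}\label{main}
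There is an indecomposable continuum without weak cut points. More precisely, let $M$ be a continuum and $\kappa$ an uncountable cardinal no smaller than the weight of $M$. Then $M$ is a retract of a Bellamy continuum $X$, of weight $\kappa$ and cardinality $2^\kappa$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Any distinct $x,y\in X$ lie in $2^\kappa$ subcontinua whose pairwise intersections equal $\{x,y\}$.
\item $X-F$ is a semicontinuum whenever $|F|<|X|$.
\item If $M$ is a single point then $X$ is one-dimensional.
\item If $M$ is separable and $\kappa=\cn$ then $X$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the interval palette if $\kappa=\cn$ and the palette of finite sets otherwise. The limit $X$ retracts onto $M\times B$ and hence onto a copy of $M$. Claims \ref{indec} and \ref{routes}--\ref{dim} give indecomposability, the weight and cardinality, and (1), (3) and (4).

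For (2) let $x,y\in X-F$ be distinct. Each point of $F$ lies in at most one of the continua from (1), so one of those continua misses $F$. Taking $F$ to be a singleton shows that $X$ has no weak cut point, and also that any two points lie in a proper subcontinuum.
\end{proof}

A separable continuum has weight at most $\cn$. So we have the following answer to the question in \cite{A2}.

\begin{corollary}
Every separable continuum is a retract of a separable Bellamy continuum without weak cut points.
\end{corollary}

Clearly (1) cannot hold with more than $|X|$ subcontinua, and (2) fails for the complement $F$ of a pair of points. We end the section with two Baire category arguments that show the other size conditions are sharp.

\begin{lemma}
An indecomposable continuum without weak cut points has uncountable weight and at least $2^{\omega_1}$ points.
\end{lemma}

\begin{proof}
Let $X$ be such a continuum and suppose $p\in X$ has a countable base of open neighbourhoods $U_1,U_2,\ldots$. Fix $x\ne p$. Each subcontinuum of $X-p$ through $x$ lies in the component of $x$ in some $X-U_n$. So these countably many nowhere dense components cover $X-p$, contrary to the Baire category theorem.

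Thus every point has uncountable character, and the weight is uncountable. By the \v Cech--Posp\'\i\v sil theorem \cite{Eng}, a nonempty compact Hausdorff space whose points all have uncountable character has at least $2^{\omega_1}$ points.
\end{proof}

Under the Continuum Hypothesis our separable example has weight $\omega_1$. This cannot be arranged in ZFC alone.

\begin{lemma}\label{MA}
Under $\mathrm{MA}(\omega_1)$ no Bellamy continuum of weight $\omega_1$ is separable.
\end{lemma}

\begin{proof}
Let $X$ be a Bellamy continuum with a base of cardinality $\omega_1$, and fix $x\in X$. For each nonempty basic open $U$ with $x\notin U$, the component of $x$ in $X-U$ is nowhere dense. These components cover the composant of $x$, which is $X$. But under $\mathrm{MA}(\omega_1)$ a nonempty compact Hausdorff space with the countable chain condition is not a union of $\omega_1$ nowhere dense sets \cite[Chapter II]{Kun}.
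\end{proof}

The separable Bellamy continuum described in \cite{A2} comes from an $\omega_1$-sequence of metric continua, and so has weight $\omega_1$. By Lemma \ref{MA} its stated properties cannot all be provable in ZFC. Nothing in this paper relies on that example.

\section{The Prescribed Set}\label{pres}

We now show that the set of strong non-cut points, or its complement, can be chosen in advance. Fix a continuum $M$ and an arbitrary subset $Z\subset M$. We build a new tower, again called $(X_n)$, in two versions. In the \emph{thin} version $Z$ will be the set of strong non-cut points of the limit. In the \emph{thick} version it will be the set of weak cut points.

First we attach a copy of a continuum $P$ to each point of a set $Q\subset M$. In the thin version $Q=M-Z$, the space $P$ is the $\sin(1/x)$ continuum, and $o\in P$ is the endpoint of its ray. Recall that no proper subcontinuum of $P$ contains both $o$ and a point of the limit segment. In the thick version $Q=Z$, the space $P$ is a circle, and $o\in P$ is arbitrary. Let
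\[
H=\{(m,w)\in M\times P^Q: w_q=o\text{ for every }q\in Q\text{ with }q\ne m\}.
\]
This set is closed. Identify $M$ with the set of points at which all $w_q=o$. For $q\in Q$ the points with $m=q$ form a copy $P_q$ of $P$. It meets $M$ only in $q$, which corresponds to $o$, and $P_q-q$ is open in $H$. Thus $H=M\cup\bigcup_qP_q$ is a continuum that retracts onto $M$.

Let $L=[0,\omega_1]$ be the long arc, formed from the ordinals up to and including $\omega_1$ by inserting an open interval between each $\delta<\omega_1$ and $\delta+1$. Define the compact spaces
\begin{align*}
R&=\{(t,z)\in L\times I^{\omega_1}: z_i=0\text{ for every ordinal }i<t\},\\
E&=\{(t,z)\in R: t\text{ is an ordinal}\},\\
X_0&=(M\times R)\cup(H\times E).
\end{align*}
We call $t$ the \emph{height} of $(h,t,z)\in X_0$, and also of any later point that projects to it. The points of $X_0$ of height $\omega_1$ form the set $H\times\{(\omega_1,0)\}$. From now on we identify this set with $H$.

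For $\delta<\omega_1$ let $X_0^\delta$ be the set of points of $X_0$ of height at most $\delta$. The part of $R$ with $t\le\delta$ is the union of the arc $[0,\delta]\times\{0\}$ and a family of cubes that meet it. Also each $H\times\{e\}$ meets $M\times\{e\}$. It follows that $X_0^\delta$ is a continuum. The union of the increasing chain $(X_0^\delta)$ is $X_0-H$. It is dense because $(h,\delta,0)\to(h,\omega_1,0)$ as $\delta\to\omega_1$. So $X_0$ is a continuum.

Suppose we have a continuum $X_n$ with an increasing chain of subcontinua $(X_n^\delta)_{\delta<\omega_1}$ such that
\begin{equation}\label{chain}
X_n^\delta\text{ has all heights at most }\delta,\quad\text{and}\quad \textstyle\bigcup_\delta X_n^\delta=X_n-H\text{ is dense in }X_n. \tag{$\ddagger$}
\end{equation}
Let $\Omega_n$ be the set of triples $\alpha=(n,\delta,u)$ with $\delta<\omega_1$ and $u\in X_n^\delta$. Call $\delta$ the \emph{rank} of $\alpha$. In the thin version put $N_\alpha=\{u\}$.

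For the thick version call a set \emph{$\delta$-free} if it is closed under arbitrary changes to the coordinates $z_i\in I$ with $i\ge\delta$. Note that $X_0^\delta$ is $\delta$-free. We add the inductive hypothesis that each $X_n^\delta$ is $\delta$-free, and let $N_\alpha$ be the cube of all points obtained from $u$ by such changes.

In both versions $N_\alpha$ is a subcontinuum of $X_n^\delta$. So
\[
G_\alpha=(N_\alpha\times I)\cup(X_n^\delta\times\{1\})
\]
is a continuum that meets $X_n^\delta\times\{0\}$. Let $X_{n+1}$ consist of those $(x,w)\in X_n\times I^{\Omega_n}$ for which $w$ has at most one nonzero coordinate, and $(x,w(\alpha))\in G_\alpha$ whenever $w(\alpha)\neq0$. Let $X_{n+1}^\gamma$ be the subset on which $x\in X_n^\gamma$ and $w(\alpha)=0$ for all $\alpha$ of rank greater than $\gamma$.

\begin{claim}
The inductive hypotheses hold at stage $n+1$.
\end{claim}

\begin{proof}
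The conditions defining $X_{n+1}$ and $X_{n+1}^\gamma$ are closed. The space $X_{n+1}$ is the union of $X_n$ and one copy of each $G_\alpha$. The space $X_{n+1}^\gamma$ is the union of $X_n^\gamma$ and the copies of rank at most $\gamma$, each of which meets $X_n^\gamma$. So these spaces are continua, the chain is increasing, and \eqref{chain} carries over. In the thick version $G_\alpha$ is $\gamma$-free when $\alpha$ has rank at most $\gamma$. Hence $X_{n+1}^\gamma$ is $\gamma$-free.
\end{proof}

Let $X$ and $X^\delta$ be the limits of the towers $(X_n)$ and $(X_n^\delta)$. These are continua. By \eqref{chain} the only points of $X$ of height $\omega_1$ are those of $H$. Thus $\pi_0^{-1}(h)=\{h\}$ for each $h\in H$.

\begin{claim}\label{bellamy}
$X$ is a Bellamy continuum that retracts onto $M$. Moreover $X-H=\bigcup_\delta X^\delta$, and so $X-H$ is a semicontinuum.
\end{claim}

\begin{proof}
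To apply Lemma \ref{test} let $U,V\subset X_n$ be nonempty and open. By \eqref{chain} some $X_n^\delta$ contains points $u\in U$ and $v\in V$. A basic neighbourhood of $u$ restricts only finitely many $z_i$. So after increasing $\delta$ we have $N_\alpha\subset U$ for $\alpha=(n,\delta,u)$. Condition (a) holds because $(v,1)\in G_\alpha$, and (b) holds because $N_\alpha\subset U$. Hence $X$ is indecomposable.

If $x\in X-H$ then each $\pi_n(x)$ lies in some $X_n^{\delta_n}$. Thus $x\in X^\delta$ for $\delta=\sup_n\delta_n<\omega_1$. This proves the formula for $X-H$.

It follows that any two points lie in one of the continua $X_0\cup X^\delta$. That continuum is proper, since all coordinates of rank greater than $\delta$ vanish on it. Finally, the projections $X\to X_0\to H\to M$ compose to a retraction.
\end{proof}

\begin{claim}\label{hair}
Let $q\in Q$ and $h\in P_q-q$. Suppose the subcontinuum $K\subset X$ contains $h$ and meets $X-H$. Then $K$ contains a subcontinuum of $P_q$ that includes both $h$ and $q$.
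\end{claim}

\begin{proof}
The continuum $K'=\pi_0(K)$ meets $X_0-H$ and satisfies $K'\cap H=K\cap H$. The set $O=(P_q-q)\times E$ is open in $X_0$. Let $C$ be the component of $h$ in $K'\cap O$.

All heights in $O$ are ordinals, and the ordinals form a totally disconnected subspace of $L$. So $C$ has constant height $\omega_1$, and $\overline C\subset P_q$. In particular $C\ne K'$, which means $K'\cap O$ is a proper subset of $K'$. By boundary bumping $\overline C$ has a point outside $O$. That point can only be $q$. As $\overline C\subset K'\cap H\subset K$ the claim follows.
\end{proof}

\begin{claim}\label{top}
Let $p\in Z$ in the thin version, or $p\in H-Z$ in the thick version. Then $p$ is a strong non-cut point of $X$.
\end{claim}

\begin{proof}
By Claim \ref{bellamy} it suffices to join each point of $H-p$ to $X-H$ by a continuum that misses $p$. For $m\in M-p$ use the arc $\{m\}\times L\times\{0\}$.

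Any other point $h\in H-p$ lies in some $P_q$, and $q\ne p$ because $p\notin Q$. In the thin version $p\notin P_q$. In the thick version $P_q-p$ is a circle with at most one point removed. Either way a subcontinuum of $P_q-p$ joins $h$ to $q\in M-p$, and we continue along the arc above.
\end{proof}

\begin{claim}\label{thin}
In the thin version each $p\in X-Z$ is a weak cut point.
\end{claim}

\begin{proof}
First suppose $p\in H-Z$. Then $p\in P_q$ for some $q\in Q$. Choose $h\ne p$ in the limit segment of $P_q$. By Claim \ref{hair} every subcontinuum joining $h$ to $X-H$ contains all of $P_q$. So $p$ weakly cuts $h$ from each point of $X-H$.

Otherwise $p\in X^\delta$ for some $\delta$. Put $\alpha_n=(n,\delta,\pi_n(p))$ and choose $b\in X_0^\delta$ different from $\pi_0(p)$. Let $y_0=b$. Given $y_n\in X_n^\delta$, let $y_{n+1}\in X_{n+1}^\delta$ be the point over $y_n$ with $\alpha_n$-coordinate $1$. These points are the projections of some $y\in X$. Both $b$ and $y$ differ from $p$, since $\pi_0$ sends them to $b$.

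Let $K$ be a subcontinuum containing $b$ and $y$. We have $b(\alpha_n)=0$ and $y(\alpha_n)=1$, so some $x\in K$ has $x(\alpha_n)=1/2$. Then $\pi_n(x)\in N_{\alpha_n}=\{\pi_n(p)\}$. Thus $\pi_n(p)\in\pi_n(K)$ for every $n$, and $p\in K$. We conclude that $p$ weakly cuts $b$ from $y$.
\end{proof}

\begin{claim}\label{thick}
In the thick version each point of $Z$ is a weak cut point, and each point of $X-H$ is a strong non-cut point.
\end{claim}

\begin{proof}
By Claim \ref{hair} each $q\in Z$ weakly cuts the points of $P_q-q$ from those of $X-H$.

Now let $p\in X^\gamma$. For $\delta\ge\gamma$ the continuum $X^\delta$ is $\delta$-free. So it is the product of a continuum with $I^{\omega_1}$, and hence a product of two nondegenerate continua. Therefore each $X^\delta-p$ is a semicontinuum, and so is their increasing union $(X-H)-p$. For any $m\in M$ the continuum
\[
H\cup\big(\{m\}\times[\gamma+1,\omega_1]\times\{0\}\big)
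\]
meets $X-H$. It misses $p$, whose height is at most $\gamma$. Hence $X-p$ is a semicontinuum.
\end{proof}

\begin{theorem}\label{prescribed}
Let $M$ be a continuum and $Z\subset M$ any subset. There are Bellamy continua $X$ and $X'$, each containing $M$ as a retract, such that $Z$ is exactly the set of strong non-cut points of $X$ and exactly the set of weak cut points of $X'$.
\end{theorem}

\begin{proof}
Let $X$ be the thin limit and $X'$ the thick limit. By Claim \ref{bellamy} both are Bellamy continua that retract onto $M$. Claims \ref{top} and \ref{thin} identify the strong non-cut points of $X$. Claims \ref{top} and \ref{thick} identify the weak cut points of $X'$.
\end{proof}

Taking $Z$ to be a single point in the thin version recovers the main theorem of \cite{A1}. In general every Tychonoff space embeds in a cube, and every subspace of a continuum is Tychonoff. So the possibilities are now determined completely.

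\begin{corollary}
For a topological space $Z$, possibly empty, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $Z$ is Tychonoff.
\item $Z$ is homeomorphic to the set of strong non-cut points of a Bellamy continuum.
\item $Z$ is homeomorphic to the set of weak cut points of a Bellamy continuum.
\end{enumerate}
In particular, for each cardinal $\lambda\ge0$ there is a Bellamy continuum with exactly $\lambda$ strong non-cut points, and one with exactly $\lambda$ weak cut points.
\end{corollary}

\end{document}
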